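\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\KZ}{\Phi_{\mathrm{KZ}}}
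\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Double shuffle relations and growth]{Double shuffle relations, multiple logarithms, and the growth of cyclotomic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at every level $N\ge2$, the regularized double shuffle and distribution relations give the wrong exponential growth rate for the dimension of the space of cyclotomic multiple zeta values. This remains so after adjoining all relations of bounded depth and all relations of lower level. In large weight, the number of further relations needed to generate the ideal of relations exceeds the dimension of the space by an exponential factor. In particular, Zhao's conjecture on standard relations fails even asymptotically at each level other than one to which it applies. The proof constructs a large ideal in Racinet's Lie algebra and compares two estimates for its Hilbert series.
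\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mu_N$ be the group of complex $N$-th roots of unity. For positive integers $k_1,\ldots,k_d$ and $g_1,\ldots,g_d\in\mu_N$ with $(k_1,g_1)\ne(1,1)$, the number
\[
\zeta\binom{k_1,\ldots,k_d}{g_1,\ldots,g_d}\coloneqq\sum_{n_1>\cdots>n_d>0}\frac{g_1^{n_1}\cdots g_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}
\]
is called a cyclotomic multiple zeta value (CMZV) of level $N$, weight $k_1+\cdots+k_d$ and depth $d$. The CMZVs of level two are the alternating Euler sums. We fix $N$, write $\nu$ for the number of primes dividing $N$, and denote by $\Zcal_w$ the $\Q$-span of the CMZVs of level $N$ and weight $w$, with $\Zcal_0\coloneqq\Q$. Motivic methods give the following bound.

\begin{thm}[{Deligne--Goncharov \cite[Corollaire 5.25]{DG}}]
The dimension of $\Zcal_w$ is at most the coefficient of $t^w$ in
\[
\frac1{1-t-t^2}\quad(N=2),\qquad
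\frac1{1-(\varphi(N)/2+\nu)t+(\nu-1)t^2}\quad(N\ge3).
\]
\end{thm}

A second bound comes from explicit relations. Following Zhao \cite{ZhaoStandard}, we call a linear relation \emph{standard} if it is a combination of the regularized double shuffle relations, the regularized distribution relations, the relations of weight one, and their products with CMZVs. Let $d_w^{\mathrm{st}}$ be the dimension of the space of formal combinations of CMZVs of weight $w$ modulo the standard relations. Thus $\dim\Zcal_w\le d_w^{\mathrm{st}}$.

\begin{conjecture}[{Zhao \cite[Conjecture 1]{ZhaoNote}}]\label{conj:zhao}
If $N\le3$ or $N$ is a power of a prime $p\ge5$, then $\dim\Zcal_w=d_w^{\mathrm{st}}$ for all $w$.
\end{conjecture}

Non-standard relations have been found by computation in small weights. Zhao \cite{ZhaoNote,ZhaoStandard} found them at many levels excluded from the conjecture, such as $N=4$, and Au \cite{Au} constructed further ones. Bl\"umlein, Broadhurst and Vermaseren \cite[Section 4]{BBV} found that Euler sums require an additional family of relations starting in weight $11$. These computations do not show how large the defect is in high weight. Finitely many superfluous algebra generators, for example, would not affect the exponential growth rate.

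We show that the growth rates of $\dim\Zcal_w$ and $d_w^{\mathrm{st}}$ differ for every $N\ge2$. Our method says nothing about $N=1$, where Conjecture~\ref{conj:zhao} is that of Ihara, Kaneko and Zagier \cite{IKZ}.

\subsection{Main results}\label{sec:main}

We use the formalism of Racinet \cite{Racinet}. Put
\[
\A\coloneqq\Q\langle x,\ y_g\ (g\in\mu_N)\rangle .
\]
The weight of a word is its length, and $(\Phi\,|\,v)$ is the coefficient of the word $v$ in a series $\Phi$. Let $\Delta$ be the coproduct for which the letters are primitive. The elements $y_{n,g}\coloneqq x^{n-1}y_g$ freely generate a subalgebra $\Ycal\subset\A$. Let $\pi:\A\to\Ycal$ be the projection that kills the words ending in $x$. Define a linear automorphism $\qq$ and a multiplicative coproduct $\Delta_*$ of $\Ycal$ by
\begin{align*}
\qq(y_{n_1,g_1}y_{n_2,g_2}\cdots y_{n_d,g_d})&\coloneqq y_{n_1,g_1}y_{n_2,g_2/g_1}\cdots y_{n_d,g_d/g_{d-1}},\\
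\Delta_*(y_{n,g})&\coloneqq y_{n,g}\otimes1+1\otimes y_{n,g}+\sum_{0<k<n}\ \sum_{h\in\mu_N}y_{k,h}\otimes y_{n-k,g/h}.
\end{align*}
For $k\mid N$, define algebra homomorphisms $p_k,i_k$ from level $N$ to level $N/k$ by
\[
p_k(x)\coloneqq kx,\quad p_k(y_g)\coloneqq y_{g^k},\qquad
i_k(x)\coloneqq x,\quad i_k(y_g)\coloneqq\begin{cases}y_g&(g\in\mu_{N/k}),\\0&(g\notin\mu_{N/k}).\end{cases}
\]

Let $\KZ$ be the generating series of the regularized iterated integrals along $[0,1]$, where $x$ and $y_g$ stand for $dz/z$ and $g\,dz/(1-gz)$, and the last letter is integrated first. Its coefficients of weight $w$ span $\Zcal_w$. By \cite[Section 2]{Racinet}, it is a solution with constant term $1$ of
\begin{gather}
\Delta\Phi=\Phi\otimes\Phi,\qquad(\Phi\,|\,x)=(\Phi\,|\,y_1)=0,\label{eq:shuffle}\\
\Delta_*\Phi_*=\Phi_*\otimes\Phi_*,\qquad
\Phi_*\coloneqq\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}n(\Phi\,|\,x^{n-1}y_1)\,y_1^n\Bigr)\qq\pi(\Phi),\label{eq:stuffle}\\
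p_k(\Phi)=\exp\Bigl(\sum_{g^k=1}(\Phi\,|\,y_g)\,y_1\Bigr)i_k(\Phi)\qquad(k\mid N).\label{eq:distribution}
\end{gather}

Fix an integer $D\ge0$. We call a nonempty word \emph{small} if it has at most $D$ letters equal to $x$, or at most $D$ letters different from $x$, or if the subscripts of its letters $y_g$ all lie in one proper subgroup of $\mu_N$. Let $\Fcal$ be the graded commutative $\Q$-algebra generated by the coefficients of a generic series $\Phi$ with constant term $1$, subject to
\begin{itemize}
\item the equations \eqref{eq:shuffle}--\eqref{eq:distribution}, and
\item every homogeneous polynomial relation over $\Q$ satisfied by the coefficients of the small words in $\KZ$.
\end{itemize}
The second family contains all homogeneous relations among CMZVs of depth at most $D$ or of level a proper divisor of $N$, and all relations of weight one. The standard relations hold in $\Fcal$; see \cite{BY} for a comparison of their different formulations. By \eqref{eq:shuffle}, the coefficients of the convergent words span $\Fcal$. Hence, if $\Qcal\coloneqq\Fcal_{>0}/(\Fcal_{>0})^2$ is the space of indecomposables, we have
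\begin{equation}\label{eq:chain}
\dim\Qcal_w\le\dim\Fcal_w\le d_w^{\mathrm{st}}.
\end{equation}

\begin{thm}\label{thm:main}
Let $N\ge2$ and $D\ge0$. There are real numbers $1<\alpha<\beta$ such that, for all sufficiently large $w$,
\[
\dim\Zcal_w\le\alpha^w\qquad\text{and}\qquad\dim\Qcal_w\ge\beta^w .
\]
\end{thm}

We do not attempt to compute $\alpha$ and $\beta$.

\begin{cor}\label{cor:main}
Let $N\ge2$ and $D\ge0$. There is $\varepsilon>0$ such that the following hold for all sufficiently large $w$.
\begin{enumerate}
\item We have $d_w^{\mathrm{st}}\ge\dim\Fcal_w>(1+\varepsilon)^w\dim\Zcal_w$.
\item Every homogeneous generating set of the kernel of the evaluation map $\Fcal\to\bigoplus_n\Zcal_n$ has more than $(1+\varepsilon)^w\dim\Zcal_w$ elements of weight $w$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $0<\varepsilon<\beta/\alpha-1$. The first assertion follows from \eqref{eq:chain}. Imposing a homogeneous relation lowers $\dim\Qcal_w$ only if the relation has weight $w$, and then by at most one. So at least $\beta^w-\alpha^w$ relations of weight $w$ are required.
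\end{proof}

\subsection{Outline of the proof of the main theorem}\label{sec:outline}

From now on $N\ge2$. Increasing $D$ replaces $\Fcal$ by a quotient, so we also assume that $D>\nu$. For a graded vector space $V$, put $H_V(t)\coloneqq\sum_n(\dim V_n)t^n$. For $\psi\in\A$, let $\bar\psi$ be the result of setting $x=0$.

Let $\dd$ be Racinet's double shuffle Lie algebra, and let $\bar\dd$ be its image under $\psi\mapsto\bar\psi$. In Section~\ref{sec:lie} we define an ideal $\ee\subset\dd$ which maps to zero in $\bar\dd$ and satisfies
\begin{equation}\label{eq:tangent}
\dim\ee_w\le\dim\Qcal_w .
\end{equation}
Its basic elements are iterated brackets with $\phi(x,\sum_gy_g)$, where $\phi$ is a long commutator in the double shuffle Lie algebra of level one. Let $r$ be the radius of convergence of $H_\ee$. The two estimates below occupy Sections~\ref{sec:delta}--\ref{sec:upper}.

\begin{prop}\label{prop:key}\leavevmode
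\begin{enumerate}
\item[\textup{(i)}] We have $0<r<1$, and $\ee_w\ne0$ for all large $w$. There is an integer $n_0$ such that
\[
H_{\bar\dd}(t)^2\le8\,t^{-n_0}H_\ee(t)\qquad(0<t<r).
\]
\item[\textup{(ii)}] We have $\lim_{w\to\infty}(\dim\ee_w)^{1/w}=1/r$, and
\[
H_\ee(t)\le\frac1{1-r}\log\frac r{r-t}\qquad(0<t<r).
\]
\end{enumerate}
\end{prop}

The numbers themselves are controlled by $\bar\dd$, because they can be expressed through multiple logarithms. This is shown in Section~\ref{sec:logs}.

\begin{prop}\label{prop:motivic}
There is a graded Lie subalgebra $\bar\mm\subset\bar\dd$, generated by a bounded number of elements in each weight, such that
\[
\dim\Zcal_w\le\sum_{n\le w}\dim U(\bar\mm)_n\qquad(w\ge0).
\]
\end{prop}

We deduce Theorem~\ref{thm:main} from these propositions. Put $U\coloneqq U(\bar\mm)$. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:pbw}
H_U(t)=\exp\sum_{k\ge1}\frac{H_{\bar\mm}(t^k)}k .
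\end{equation}
By Proposition~\ref{prop:key}, the term with $k=1$ is $O\bigl(|\log(r-t)|^{1/2}\bigr)$ as $t\uparrow r$. The sum of the other terms stays bounded because $r^2<r$. Therefore $H_U(t)=o\bigl(1/(r-t)\bigr)$. Put $s_n\coloneqq\sum_{j<n}\dim U_j$. Then
\[
\sum_{n\ge1}s_nt^n=\frac t{1-t}H_U(t)=o\Bigl(\frac1{r-t}\Bigr),\qquad\text{so}\qquad\liminf_{n\to\infty}s_nr^n=0 .
\]

Let $G_k$ be the span of the generators of weight $k$, and let $C$ bound all $\dim G_k$. Choose $n\ge1$ and $t_1\in(r,1)$ with $Cs_nt_1^n<1-t_1$, and put
\[
E\coloneqq\sum_{j<n}\ \sum_{k\ge n-j}U_jG_k .
\]
Then $H_E(t_1)\le Cs_nt_1^n/(1-t_1)<1$. Read a monomial in the generators from the left, and cut it each time the current piece reaches weight at least $n$. This shows that $U=\sum_{k\ge0}E^kU_{<n}$, so $H_U(t_1)<\infty$. By Proposition~\ref{prop:motivic}, we get $\dim\Zcal_w\le t_1^{-w}$ for large $w$. Put $\alpha\coloneqq1/t_1$ and take any $\beta\in(\alpha,1/r)$. Then \eqref{eq:tangent} and Proposition~\ref{prop:key}~(ii) give $\dim\Qcal_w\ge\beta^w$ for large $w$, and Theorem~\ref{thm:main} follows.

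The conclusion resembles growth tightness in group theory, where dividing by an infinite normal subgroup lowers the growth rate \cite{AL}.

\section{The double shuffle Lie algebra}\label{sec:lie}

\subsection{The Ihara bracket}

The group $\mu_N$ acts on the algebra $\A$ by $g\cdot x\coloneqq x$ and $g\cdot y_h\coloneqq y_{gh}$. For a Lie polynomial $\psi\in\A$, let $d_\psi$ be the derivation with
\[
d_\psi(x)\coloneqq0,\qquad d_\psi(y_g)\coloneqq[y_g,\,g\cdot\psi].
\]
It commutes with the action of $\mu_N$. The Ihara bracket is
\[
\langle\psi,\psi'\rangle\coloneqq d_\psi(\psi')-d_{\psi'}(\psi)+[\psi,\psi'].
\]
It is a Lie bracket, and $[d_\psi,d_{\psi'}]=d_{\langle\psi,\psi'\rangle}$. It is homogeneous both for the weight and for the degree in $x$, so $\psi\mapsto\bar\psi$ is a Lie homomorphism. The element $y_1$ is central, since $d_{y_1}=0$. Evaluation on the letters gives $p_kd_\psi=d_{p_k\psi}\,p_k$ and $i_kd_\psi=d_{i_k\psi}\,i_k$. Hence $p_k$ and $i_k$ preserve the Ihara bracket.

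\begin{defn}\label{def:dmr}
For $n\ge1$, let $\dd_n$ be the space of Lie polynomials $\psi\in\A$ of weight $n$ such that
\[
(\psi\,|\,x)=(\psi\,|\,y_1)=0,\qquad(\psi\,|\,x^{n-1}y_g)=(-1)^{n-1}(\psi\,|\,x^{n-1}y_{g^{-1}})\quad(g\in\mu_N),
\]
and such that
\[
\psi_*\coloneqq\qq\pi(\psi)+\frac{(-1)^{n-1}}n(\psi\,|\,x^{n-1}y_1)\,y_1^n
\]
is primitive for $\Delta_*$. Put $\dd\coloneqq\bigoplus_n\dd_n$, and write $\dd^{(1)}$ for the corresponding space of level one.
\end{defn}

Thus $\dd$ is the graded form of Racinet's $\mathfrak{dmr}_0$. It does not involve the distribution relations.

\begin{thm}[{Racinet \cite[Section 4]{Racinet}}]\label{thm:racinet}
The spaces $\dd$ and $\dd^{(1)}$ are closed under the Ihara bracket.
\end{thm}

\begin{defn}
Let $\ee$ be the space of $\psi\in\dd$ such that $p_\ell\psi=i_\ell\psi=0$ for all primes $\ell\mid N$, and every word of $\psi$ has more than $D$ letters equal to $x$ and more than $D$ letters different from $x$.
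\end{defn}

By the properties above, $\ee$ is a graded ideal of $\dd$. Let $\psi\in\ee_w$. Then $p_k\psi=i_k\psi=0$ for every divisor $k>1$ of $N$, and no small word occurs in $\psi$. So $1+\epsilon\psi$, with $\epsilon^2=0$, satisfies all the defining equations of $\Fcal$. This embeds $\ee_w$ in the dual of $\Qcal_w$ and proves \eqref{eq:tangent}.

\subsection{The motivic Lie algebra}

The unipotent radical of the Galois group of mixed Tate motives over $\Z[\mu_N,1/N]$ acts on the de Rham paths from $0$ to $1$ in $\mathbb G_m\setminus\mu_N$. The image of its graded Lie algebra is a space $\mm\subset\A$ of Lie polynomials, closed under the Ihara bracket, in which $\psi$ acts by $s_\psi(v)\coloneqq\psi v+d_\psi(v)$. We use the following known facts.

\begin{thm}[{Deligne--Goncharov \cite[Section 5]{DG}; Racinet \cite[Section 5]{Racinet}; Brown \cite{BrownMT}}]\label{thm:motives}\leavevmode
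\begin{enumerate}
\item The Lie algebra $\mm$ is generated by a bounded number of elements in each weight, and $\mm\subset\dd$.
\item There are a series $\Phi_0$ with rational coefficients and an element $\psi\in\prod_n(\mm_n\otimes\CC)$ such that $\KZ=\exp(s_\psi)(\Phi_0')$, where $\Phi_0'$ is obtained from $\Phi_0$ by multiplying each word of weight $n$ by $(2\pi\mathrm i)^n$.
\item The Lie algebra $\dd^{(1)}$ contains a free Lie algebra on two generators of weights $3$ and $5$.
\end{enumerate}
\end{thm}

The inclusion $\mm\subset\dd$ is due to Racinet. Part (3) follows from the same inclusion at level one and Brown's faithfulness theorem.

\subsection{Two facts about words}

\begin{lem}\label{lem:words}\leavevmode
\begin{enumerate}
\item The centralizer of a nonzero homogeneous element of $\A$ of positive weight has dimension at most one in each weight.
\item If the letter $x$ occurs in a Lie polynomial, then one of its words ends in $x$.
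\end{enumerate}
\end{lem}

\begin{proof}
Order the words of each weight lexicographically. If two nonzero homogeneous elements commute, their largest words commute, and so are powers of a common word. Thus all nonzero elements of a given weight in the centralizer have the same largest word. This gives (1).

For (2), pass to a multihomogeneous component involving $x$, and make $x$ the smallest letter. The smallest word of this component is a Lyndon word \cite[Theorem 5.1]{Reutenauer}, so it begins with $x$. Reversing all words multiplies a homogeneous Lie polynomial by $\pm1$.
\end{proof}

\section{The map \texorpdfstring{$\delta$}{delta}}\label{sec:delta}

Let $\ff$ be the free Lie algebra on the letters $y_g$, and put $\ff'\coloneqq[\ff,\ff]$. Define
\[
Y\coloneqq\sum_{g\in\mu_N}y_g,\qquad
\delta:\dd\longrightarrow\ff',\quad\delta(\tau)\coloneqq d_{\bar\tau}(Y)=\sum_g[y_g,\,g\cdot\bar\tau].
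\]
The element $\delta(\tau)$ does not determine $\bar\tau$. We show that $\delta(\tau)$ and $\delta(\langle\tau,\sigma\rangle)$ together do, for one explicit $\sigma$.

\subsection{Elements of small weight}

The space $\dd_1$ consists of the elements $\sum_gb(g)y_g$ with $b(1)=0$ and $b(g^{-1})=b(g)$. For a function $a:\mu_N\to\Q$ which is odd, meaning that $a(g^{-1})=-a(g)$, put
\[
\sigma_a\coloneqq\sum_ga(g)[x,y_g]+\frac12\sum_{g,h}\bigl(a(g/h)+a(g)-a(h)\bigr)y_gy_h,\qquad
c_a\coloneqq\sum_{g,h}a(g/h)\,y_gy_h .
\]

\begin{lem}\label{lem:weight2}
We have $\sigma_a\in\dd_2$ and $\delta(\sigma_a)=[Y,c_a]$.
\end{lem}

\begin{proof}
The coefficient $b(g,h)$ of $y_gy_h$ in $\sigma_a$ is antisymmetric, so $\sigma_a$ is a Lie polynomial. Since $a(1)=0$, primitivity of $(\sigma_a)_*$ means that $b(g,gh)+b(h,gh)+a(gh)=0$ for all $g,h$. This holds because $2b(g,gh)=a(g)-a(h)-a(gh)$. Finally, the coefficient of $y_fy_gy_h$ in $\delta(\sigma_a)$ is
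\[
b(g/f,h/f)-b(f/h,g/h)=a(g/h)-a(f/g).\qedhere
\]
\end{proof}

If $N\ge3$, fix a primitive $N$-th root of unity $\eta$. Let $a$ take the value $1$ at $\eta$, the value $-1$ at $\eta^{-1}$, and $0$ elsewhere. We put $\sigma\coloneqq\sigma_a$ and $c\coloneqq c_a$.

If $N=2$, abbreviate $y\coloneqq y_1$, $y'\coloneqq y_{-1}$ and $Z\coloneqq y-y'$. We put $c\coloneqq-\frac72[Z,[Z,Y]]$ and
\begin{align*}
\sigma\coloneqq{}&8[x,[x,y]]-6[x,[x,y']]-7[y,[y,y']]+[y',[y',y]]\\
&+8[[x,y],y]+8[[x,y],y']-13[[x,y'],y]+[[x,y'],y'].
\end{align*}

\begin{lem}\label{lem:sigma}
For every $N\ge2$, we have $\sigma\in\dd$ and $\delta(\sigma)=[Y,c]$.
\end{lem}

\begin{proof}
Only $N=2$ remains. Write $k$ for $y_{k,1}$ and $\bar k$ for $y_{k,-1}$. The coefficients of $\sigma_*$ are
\[
\begin{array}{cccccccccc}
3&\bar3&21&2\bar1&\bar21&\bar2\bar1&12&\bar12&1\bar2&\bar1\bar2\\\hline
8&-6&8&8&1&-13&-16&-2&5&5
\end{array}
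\]
\[
\begin{array}{cccccccc}
111&\bar111&1\bar11&11\bar1&\bar1\bar11&\bar11\bar1&1\bar1\bar1&\bar1\bar1\bar1\\\hline
8/3&0&1&-7&-7&1&14&-2
\end{array}
\]
They sum to zero on each of the twelve stuffle products of a word of weight one with a word of weight two, as one sees by substitution. So $\sigma\in\dd_3$. The operators $\ad_y$ and $\ad_{y'}$ commute on $[y,y']=\frac12[Z,Y]$. Hence the term $[y',[y',y]]$ does not contribute to $\delta(\sigma)$, and
\[
\delta(\sigma)=-7(\ad_y^2-\ad_{y'}^2)[y,y']=-7\ad_Y\ad_Z[y,y']=[Y,c].\qedhere
\]
\end{proof}

\subsection{An injectivity statement}

\begin{lem}\label{lem:injective}
Let $\tau\in\dd_n$. If $\delta(\tau)=\delta(\langle\tau,\sigma\rangle)=0$, then $\bar\tau=0$.
\end{lem}

\begin{proof}
Put $d\coloneqq d_{\bar\tau}$. We have $d(Y)=0$, and therefore
\[
0=\delta(\langle\tau,\sigma\rangle)=d\,d_{\bar\sigma}(Y)-d_{\bar\sigma}\,d(Y)=[Y,d(c)].
\]
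By Lemma~\ref{lem:words}~(1), $d(c)$ is a multiple of a power of $Y$. It is also a Lie polynomial of weight at least three, so $d(c)=0$. It suffices to deduce that $\bar\tau\in\Q y_1^n$, since $\bar\tau$ is a Lie polynomial with $(\bar\tau\,|\,y_1)=0$.

Suppose that $N\ge3$. Put $T(g_0,\ldots,g_n)\coloneqq(g_0\cdot\bar\tau\,|\,y_{g_1}\cdots y_{g_n})$. The equation $d(Y)=0$ says that $T$ is invariant under cyclic permutations. Using this invariance, the coefficient of $y_hy_{g_1}\cdots y_{g_n}y_{h'}$ in $d(c)=0$ gives
\begin{equation}\label{eq:twoterm}
\bigl(a(h/h')-a(g_n/h')\bigr)\,T(h,\bg)=\bigl(a(h/h')-a(h/g_1)\bigr)\,T(h',\bg),
\end{equation}
where $\bg=(g_1,\ldots,g_n)$. By the \emph{steps} of a tuple $(g_0,\ldots,g_n)$ we mean the numbers $a(g_j/g_{j+1})$ for $j\in\Z/(n+1)\Z$. Assume that $T(h,\bg)\ne0$. We make three choices of $h'$.

First, $h'=h$ gives $a(g_n/h)=a(h/g_1)$. By cyclic invariance, all steps of any tuple in the support of $T$ are equal.

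Next, their common value is zero. For $n=1$, this holds because $a$ is odd. Let $n\ge2$, and suppose that the steps of $(h,\bg)$ are nonzero. Then $(g_n,\bg)$ has the two different steps $a(1)=0$ and $a(g_1/g_2)$, so $T(g_n,\bg)=0$. Now \eqref{eq:twoterm} with $h'=g_n$ gives $a(h/g_n)=0$, a contradiction.

Finally, take $h'=g_n/\eta$. The tuple $(h',\bg)$ has the step $a(\eta)=1$, so $T(h',\bg)=0$. Hence $a(h/h')=1$ by \eqref{eq:twoterm}, which means that $h=g_n$. By cyclic invariance, $T$ is supported on constant tuples. Thus $\bar\tau\in\Q y_1^n$.

Suppose that $N=2$, and put $P\coloneqq d(Z)\in\ff'$. By the Jacobi identity, $d(c)=0$ reads
\begin{equation}\label{eq:level2}
2[Z,[P,Y]]=[[Z,P],Y].
\end{equation}
Use $Y$ and $Z$ as letters, with the lexicographic order in which $Z>Y$. If $P\ne0$, its largest word $v$ contains both letters, so $Zv>vZ$ and $vY>Yv$. The same inequalities hold with $Zv$ or $vY$ in place of $v$. It follows that $[Z,[P,Y]]$ and $[[Z,P],Y]$ both have largest word $ZvY$, with coefficient $(P\,|\,v)$. This contradicts \eqref{eq:level2}. So $d$ kills $Y$ and $Z$. Then $[y_1,\bar\tau]=d(y_1)=0$, and $\bar\tau\in\Q y_1^n$ by Lemma~\ref{lem:words}~(1).
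\end{proof}

\begin{lem}\label{lem:kappa}
For each prime $\ell\mid N$, there is a homogeneous $\kappa\in\dd$ such that $\delta(\kappa)\ne0$ and $p_\ell\kappa,\,i_\ell\kappa\in\Q y_1$.
\end{lem}

\begin{proof}
It is enough to find a homogeneous $\tau\in\dd$ with $\bar\tau\ne0$ and $p_\ell\tau,\,i_\ell\tau\in\Q y_1$. Indeed, $p_\ell$ and $i_\ell$ then kill $\langle\tau,\sigma\rangle$, and by Lemma~\ref{lem:injective} one of $\tau$ and $\langle\tau,\sigma\rangle$ can serve as $\kappa$.

If $\ell=2$ and $4\nmid N$, take $\tau=y_{-1}$. In all other cases, the $\mu_\ell$-coset of a primitive $N$-th root of unity contains two distinct elements outside $\mu_{N/\ell}$. Let $b$ be the difference of their indicator functions. It vanishes on $\mu_{N/\ell}$ and has sum zero on every coset of $\mu_\ell$, and the same holds for its even part $b^+$. If $b^+\ne0$, take $\tau=\sum_gb^+(g)y_g$. Otherwise $b$ is odd. Then take $\tau=\sigma_b$, for which $\bar\tau\ne0$ because $\delta(\tau)=[Y,c_b]\ne0$. In both cases the defining formulas give $p_\ell\tau=i_\ell\tau=0$.
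\end{proof}

\section{The homomorphism \texorpdfstring{$\rho$}{rho}}\label{sec:rho}

Define an algebra homomorphism from level one to level $N$ by
\[
\rho:\Q\langle x,y_1\rangle\longrightarrow\A,\qquad\rho(x)\coloneqq x,\quad\rho(y_1)\coloneqq Y .
\]

\begin{lem}\label{lem:rho}
Let $\phi\in\dd^{(1)}$ be homogeneous, and suppose that each of its words contains $y_1$ at least twice. Then $\rho(\phi)\in\dd$.
\end{lem}

\begin{proof}
The element $\rho(\phi)$ is a Lie polynomial in which no word $x^{n-1}y_g$ occurs. In particular, the correction terms in $\phi_*$ and $\rho(\phi)_*$ vanish. The image under $\rho$ of $y_{n_1,1}\cdots y_{n_d,1}$ is the sum of all words $y_{n_1,g_1}\cdots y_{n_d,g_d}$, and $\qq$ permutes these words. So $\rho(\phi)_*=\rho(\phi_*)$. The definition of $\Delta_*$ shows that $\Delta_*\rho=(\rho\otimes\rho)\Delta_*$ on the generators $y_{n,1}$. Hence $\rho(\phi_*)$ is primitive.
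\end{proof}

For $\tau_1,\ldots,\tau_j\in\dd$, put
\[
R(\tau_1,\ldots,\tau_j;\phi)\coloneqq\langle\tau_1,\langle\tau_2,\ldots\langle\tau_j,\rho(\phi)\rangle\ldots\rangle\rangle .
\]

\begin{lem}\label{lem:extract}
Let $\phi\ne0$ be as in Lemma~\ref{lem:rho}, and let $m$ be the largest number of letters $y_1$ in a word of $\phi$. For each $j\le m$, there is a linear map $\Pi:\A\to\Sym^j\ff'$ such that
\[
\Pi\bigl(R(\tau_1,\ldots,\tau_j;\phi)\bigr)=\delta(\tau_1)\cdots\delta(\tau_j)\qquad(\tau_1,\ldots,\tau_j\in\dd).
\]
\end{lem}

\begin{proof}
Let $k$ be the least degree in $x$ that occurs in $\phi$, and let $f$ be the component of $\rho(\phi)$ of degree $k$ in $x$. It is invariant under $\mu_N$. So $d_f(y_g)=[y_g,f]$ for all $g$, and hence $d_f(\bar\tau)=[\bar\tau,f]$ for $\tau\in\dd$. This gives $\langle\bar\tau,f\rangle=d_{\bar\tau}(f)$, which is again invariant. Iterating, we find that the component of $R(\tau_1,\ldots,\tau_j;\phi)$ of degree $k$ in $x$ is
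\[
d_{\bar\tau_1}\cdots d_{\bar\tau_j}(f).
\]

Cutting words at the letters $x$ identifies the part of $\A$ of degree $k$ in $x$ with $U(\ff)^{\otimes(k+1)}$. Symmetrization identifies the latter with $(\Sym\ff)^{\otimes(k+1)}$. Choose a word $y_1^{m_0}xy_1^{m_1}\cdots xy_1^{m_k}$ whose coefficient $\gamma$ in $\phi$ is nonzero, so that $\sum m_i=m$. Project to $\bigotimes_i\Sym^{m_i}\ff$ and multiply the factors. The resulting map to $\Sym^m\ff$ sends $f$ to $\gamma Y^m$. It commutes with each $d_{\bar\tau}$, because $d_{\bar\tau}$ kills $x$ and restricts to a derivation of $\ff$.

Write $\ff=\ff_1\oplus\ff'$, where $\ff_1$ is spanned by the letters. Each $d_{\bar\tau}$ maps $\ff$ into $\ff'$. Thus the component of $d_{\bar\tau_1}\cdots d_{\bar\tau_j}(Y^m)$ in $\Sym^{m-j}\ff_1\otimes\Sym^j\ff'$ comes from the terms in which the derivations act on distinct factors. It equals
\[
\frac{m!}{(m-j)!}\,Y^{m-j}\otimes\delta(\tau_1)\cdots\delta(\tau_j).
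\]
We obtain $\Pi$ by composing these maps with a linear form on $\Sym^{m-j}\ff_1$ that takes the value $(m-j)!/(\gamma\,m!)$ on $Y^{m-j}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key} (i)}\label{sec:lower}

Let $\kappa_1,\ldots,\kappa_\nu$ be the elements given by Lemma~\ref{lem:kappa} for the primes dividing $N$. Let $\mathfrak c$ be the span of the brackets of length greater than $D$ in the free Lie algebra of Theorem~\ref{thm:motives}~(3). Every word in either of the two generators contains both $x$ and $y_1$. So every word in an element of $\mathfrak c$ contains each letter more than $D$ times. By Theorem~\ref{thm:racinet}, Lemma~\ref{lem:rho} and the centrality of $y_1$, we have
\[
R(\kappa_1,\ldots,\kappa_\nu;\phi)\in\ee\qquad(\phi\in\mathfrak c).
\]

For a nonzero homogeneous $\phi\in\mathfrak c$, the integer $m$ in Lemma~\ref{lem:extract} satisfies $m\ge D+1\ge\nu+2$. The product $K\coloneqq\delta(\kappa_1)\cdots\delta(\kappa_\nu)$ is nonzero, as $\Sym\ff'$ is a domain. Lemma~\ref{lem:extract} with $j=\nu$ therefore shows that $\phi\mapsto R(\kappa_1,\ldots,\kappa_\nu;\phi)$ is injective on $\mathfrak c$. This map shifts the weight by a constant. The space $\mathfrak c$ grows exponentially, and it is nonzero in every large weight because $3$ and $5$ are coprime. Hence $r<1$ and $\ee_w\ne0$ for large $w$. Also $r\ge1/(N+1)$, since $\ee\subset\A$.

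Now fix such a $\phi$, and let $n_1$ be the weight of $R(\kappa_1,\ldots,\kappa_\nu;\phi)$. Grade $W\coloneqq\delta(\dd)$ by $W_n\coloneqq\delta(\dd_n)$. For $\tau,\tau'\in\dd$, the element $R(\tau,\tau',\kappa_1,\ldots,\kappa_\nu;\phi)$ lies in the ideal $\ee$. By Lemma~\ref{lem:extract} with $j=\nu+2$, a linear image of $\ee_{n+n_1}$ contains $(\Sym^2W)_n\cdot K$. Consequently
\begin{equation}\label{eq:square}
H_\ee(t)\ge t^{n_1}H_{\Sym^2W}(t)\ge\tfrac12\,t^{n_1}H_W(t)^2\qquad(0<t<r).
\end{equation}

Let $k\in\{2,3\}$ be the weight of $\sigma$. The elements $\delta(\tau)$ and $\delta(\langle\tau,\sigma\rangle)$ depend only on $\bar\tau$. By Lemma~\ref{lem:injective}, they define an injection $\bar\dd_n\to W_n\oplus W_{n+k}$. So $H_{\bar\dd}(t)\le2t^{-3}H_W(t)$. Together with \eqref{eq:square}, this proves the required inequality with $n_0=n_1+6$.\qed

\section{Proof of Proposition~\ref{prop:key} (ii)}\label{sec:upper}

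Each $\psi\in\A$ has a unique expansion
\[
\psi=\sum_{a\ge0}\psi^{(a)}x^a,\qquad\psi^{(a)}\in\Ycal .
\]
Let $F_a$ be the space of $\psi\in\ee$ with $\psi^{(b)}=0$ for all $b>a$. We have $F_0=0$ by Lemma~\ref{lem:words}~(2), and $\ee_n\subset F_{n-1}$. Put $\gr_a\ee\coloneqq F_a/F_{a-1}$ and $\gr\ee\coloneqq\bigoplus_{a\ge1}\gr_a\ee$. Define a linear map
\[
\theta:\gr\ee\longrightarrow\Ycal,\qquad\theta(\psi+F_{a-1})\coloneqq-\qq(\psi^{(a)})\quad(\psi\in F_a).
\]
It maps $\gr_a\ee_n$ injectively into $\Ycal_{n-a}$.

\begin{lem}\label{lem:theta}
We have $\langle F_a,F_b\rangle\subset F_{a+b}$, and $\theta$ is a Lie homomorphism from $\gr\ee$ to the Lie algebra of primitive elements of $(\Ycal,\Delta_*)$.
\end{lem}

\begin{proof}
As in \cite[Section 4]{Racinet}, we use the derivation $\partial$ with $\partial x=1$ and $\partial y_g=0$. It preserves $\Ycal$ and commutes with $\qq$. The formula $\partial y_{n,g}=(n-1)y_{n-1,g}$ shows that
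\[
\Delta_*\partial=(\partial\otimes1+1\otimes\partial)\Delta_*
\]
on the generators, and hence on $\Ycal$. Thus $\partial$ preserves primitive elements. Let $\psi\in\ee$ be homogeneous. Since $\partial$ kills Lie polynomials of weight at least two, we have $(a+1)\psi^{(a+1)}=-\partial\psi^{(a)}$. Since $\partial$ also kills the powers of $y_1$, we get
\[
\qq(\psi^{(a)})=\frac{(-1)^a}{a!}\,\partial^a\psi_*\qquad(a\ge1),
\]
which is primitive.

Let $\psi\in F_a$ and $\psi'\in F_b$ with $a,b\ge1$. No word of $\psi$ or $\psi'$ is a power of $x$. So the words of $[\psi,\psi']$ end in at most $\max(a,b)$ letters $x$. When $d_\psi$ is applied to a word $v\,y_gx^{b'}$ of $\psi'$, the final power of $x$ can grow only in the term $v\,y_g\,(g\cdot\psi)\,x^{b'}$. There it has length at most $a+b$, and length $a+b$ arises only from $v\,y_g\,(g\cdot\psi^{(a)})\,x^{a+b}$ with $b'=b$. The definition of $\qq$ gives
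\[
\qq\bigl(v\,y_g\,(g\cdot\psi^{(a)})\bigr)=\qq(v\,y_g)\,\qq(\psi^{(a)}).
\]
The same argument applies to $d_{\psi'}(\psi)$. Hence $\langle\psi,\psi'\rangle\in F_{a+b}$, and
\[
\qq\bigl(\langle\psi,\psi'\rangle^{(a+b)}\bigr)=-\bigl[\qq(\psi^{(a)}),\,\qq(\psi'^{(b)})\bigr].\qedhere
\]
\end{proof}

We shall use twice that linearly independent elements of $\A$ of one positive weight generate a free associative algebra. This holds because multiplication $\A_L^{\otimes k}\to\A_{kL}$ is bijective.

\begin{proof}[Proof of the bound for $H_\ee$]
For $0\ne b\in\gr_a\ee_n$, put $|b|\coloneqq n$ and $\|b\|\coloneqq n-a$. Thus $1\le\|b\|\le|b|$. For each $L\ge1$, we choose a finite set $B_L$ of such elements with $\|b\|=L$ as follows. Run through $n=L+1,L+2,\ldots$, and at each stage add elements of $\gr_{n-L}\ee_n$ so that the images under $\theta$ of the elements chosen so far form a basis of $\sum_{n'\le n}\theta(\gr_{n'-L}\ee_{n'})$. Then
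\[
\dim\gr_{n-L}\ee_n\le\#\{b\in B_L:|b|\le n\}.
\]
Summing over $L$ and $n$, with $B\coloneqq\bigcup_LB_L$, we obtain
\begin{equation}\label{eq:greedy}
H_\ee(t)\le\frac1{1-t}\sum_{b\in B}t^{|b|}.
\end{equation}

Fix a total order on $B$, and extend $|\cdot|$ and $\|\cdot\|$ additively to products in $U(\gr\ee)$. Let $P_L$ be the finite set of ordered monomials $u$ in $B$ with $\|u\|=L$, and put $P_L(t)\coloneqq\sum_{u\in P_L}t^{|u|}$. By Lemma~\ref{lem:theta}, $\theta$ extends to an algebra homomorphism $U(\gr\ee)\to\Ycal$, and the elements $\theta(b)$ for $b\in B$ are linearly independent and primitive. By the theorems of Milnor--Moore and Poincar\'e--Birkhoff--Witt, the elements of $P_L$ have linearly independent images in $\Ycal_L$. So they freely generate a subalgebra of $U(\gr\ee)$, and
\[
\sum_{k\ge0}P_L(t)^k\le H_{U(\gr\ee)}(t).
\]
The right side is finite for $t<r$, by the analogue of \eqref{eq:pbw}. Hence $P_L(r)\le1$ for all $L\ge1$. For $0<z<1$, it follows that
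\[
\exp\sum_{b\in B}(rz)^{|b|}\le\prod_{b\in B}\frac1{1-r^{|b|}z^{\|b\|}}=1+\sum_{L\ge1}P_L(r)z^L\le\frac1{1-z}.
\]
Take $z=t/r$ and apply \eqref{eq:greedy}.
\end{proof}

\begin{proof}[Proof of the limit formula]
By the definition of $r$, the upper limit of $(\dim\ee_w)^{1/w}$ is $1/r$. Let $1<\beta<1/r$. Since $\ee_n$ has fewer than $n$ graded pieces, we can choose $n$ and $a$ such that $M\coloneqq\dim\gr_a\ee_n>\beta^n$. The space $\theta(\gr_a\ee_n)$ lies in a single weight of $\A$, so it generates a free Lie algebra of rank $M$. By Witt's formula, its component $V_k$ of degree $k$ has dimension at least $M^k/(2k)$ for large $k$. By Lemma~\ref{lem:theta}, $V_k\subset\theta(\gr\ee_{nk})$.

By part (i), each residue class modulo $n$ contains an integer $n'$ with $\ee_{n'}\ne0$. Choose a nonzero element $b$ of some $\gr_{a'}\ee_{n'}$. Then $[\theta(b),V_k]\subset\theta(\gr\ee_{nk+n'})$. Lemma~\ref{lem:words}~(1) gives
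\[
\dim\ee_{nk+n'}\ge\frac{M^k}{2k}-1
\]
for large $k$. Thus the lower limit of $(\dim\ee_w)^{1/w}$ is at least $\beta$, and we let $\beta$ tend to $1/r$.
\end{proof}

\section{Proof of Proposition~\ref{prop:motivic}}\label{sec:logs}

The coefficients in $\KZ$ of the words without $x$ are the regularized values of multiple logarithms at roots of unity. Let $\Lcal_w$ be the $\Q$-span of the numbers $(2\pi\mathrm i)^{w-n}(\KZ\,|\,v)$, where $v$ runs over the words without $x$ of weight $n\le w$. By \eqref{eq:shuffle}, we have $\Lcal_w\Lcal_{w'}\subset\Lcal_{w+w'}$.

Put $X\coloneqq\mathbb P^1\setminus(\mu_N\cup\{0\})$. In the coordinate $s=1/z$, this curve is $\CC\setminus\mu_N$. As base points we allow the point $s=0$ and, at each root of unity, the unit tangent vector pointing towards $s=0$.

\begin{lem}\label{lem:paths}
Consider a regularized iterated integral of $w$ logarithmic forms on $X$ with rational residues, along any path between two allowed base points. Its value lies in $\Lcal_w$. In particular, so does every multiple zeta value of level one and weight $w$.
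\end{lem}

\begin{proof}
The forms are rational combinations of the forms $ds/(s-g)$. The path is homotopic to a composite of radii from $0$ to roots of unity, their inverses, and local loops at the tangential base points. After a rotation, the integrals along a radius are, up to sign, coefficients in $\KZ$ of words without $x$. An integral of length $n$ along a local loop is a rational multiple of $(2\pi\mathrm i)^n$. The formulas for composition and reversal of paths give the first assertion.

Since $N\ge2$, there are two distinct elements $g,h\in\mu_N$. By an affine change of variable, a multiple zeta value of level one is, up to sign, a convergent iterated integral of $ds/(s-g)$ and $ds/(s-h)$ along the chord from $g$ to $h$. A convergent integral does not depend on the choice of tangent vectors.
\end{proof}

The next lemma is an application of the usual method of moving one singularity at a time \cite{Goncharov,BrownModuli}.

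\begin{lem}\label{lem:span}
We have $\Zcal_w\subset\Lcal_w$.
\end{lem}

\begin{proof}
Fix $h\in\mu_N\setminus\{1\}$, and use the coordinate $u=(1-h)z/(z-h)$. It sends $0,1,h$ to $0,1,\infty$, and it sends $[0,1]$ to a segment or circular arc $\gamma$ from $0$ to $1$. Let $u_1$ be the image of $\infty$, and let $u_2,\ldots,u_{N-1}$ be the images of the elements of $\mu_N\setminus\{1,h\}$. Put
\[
S_j\coloneqq\{0,1,u_j,\ldots,u_{N-1}\}\qquad(1\le j\le N).
\]
For $a_1\ne0$ and $a_n\ne1$, let $I(a_1,\ldots,a_n)$ be the iterated integral along $\gamma$ of the forms $du/(u-a_k)$, with $k=1$ integrated first. Every CMZV of weight $w$ is an integral combination of such integrals with $n=w$ and all $a_k\in S_1$. We prove by descending induction on $j$ that $I(a_1,\ldots,a_n)\in\Lcal_n$ whenever all $a_k$ lie in $S_j$.

For $j=N$, the arc $\gamma$ may be deformed to $[0,1]$, and the integrals are multiple zeta values up to sign. Lemma~\ref{lem:paths} applies.

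Let $j<N$, and replace $u_j$ by a variable $\lambda\in\mathbb P^1\setminus\gamma$. Let $F(\lambda)$ be the vector of all the integrals $I$ of length at most $n$ with entries in $S_{j+1}\cup\{\lambda\}$, including the empty integral $1$. It is holomorphic on $\mathbb P^1\setminus\gamma$. The components involving $\lambda$ vanish at $\lambda=\infty$. So the induction hypothesis covers all components of $F(\infty)$. By \cite[Theorem 2.1]{Goncharov},
\[
dI(a_1,\ldots,a_m)=\sum_{k=1}^mI(a_1,\ldots,\widehat{a_k},\ldots,a_m)\bigl(d\log(a_{k+1}-a_k)-d\log(a_k-a_{k-1})\bigr),
\]
where $a_0=0$, $a_{m+1}=1$ and $d\log0=0$. A deletion produces a divergent integral only when the two neighbors of the deleted entry are equal, and then its coefficient is zero. Thus
\[
dF=\sum_{b\in S_{j+1}}M_bF\,\frac{d\lambda}{\lambda-b},
\]
where the integer matrices $M_b$ express integrals of length $m$ through integrals of length $m-1$.

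Solve this equation along a path from $\lambda=\infty$ to $\lambda=u_j$ whose interior avoids $\gamma$ and $S_1$. Because $F$ is holomorphic at $\infty$, its regularized initial value is $F(\infty)$ for every tangent vector there. Each component of $F(u_j)$ of length $n$ is therefore an integral combination of products of a component of $F(\infty)$ of length $n-k$ and a regularized iterated integral of $k$ forms $du/(u-b)$ with $b\in S_{j+1}$.

Since $u_1\notin S_{j+1}$, these forms are logarithmic forms on $X$ with integer residues. In the coordinate $z$, the path starts at $h$. It ends either at $\infty$ or at a root of unity where the forms have no pole. Hence Lemma~\ref{lem:paths} applies to these integrals, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:motivic}]
Let $\bar\mm$ be the image of $\mm$ in $\bar\dd$. It has a bounded number of generators in each weight by Theorem~\ref{thm:motives}~(1). Setting $x=0$ in Theorem~\ref{thm:motives}~(2) gives
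\[
\overline{\KZ}=\exp(s_{\bar\psi})\bigl(\overline{\Phi_0'}\bigr).
\]
Choose a homogeneous $\Q$-basis of $\bar\mm$. The formula shows that every element of $\Lcal_w$ is a polynomial with rational coefficients in $2\pi\mathrm i$ and the coordinates of $\bar\psi$. This polynomial is homogeneous of weight $w$ when $2\pi\mathrm i$ is given weight one. By the Poincar\'e--Birkhoff--Witt theorem, the number of monomials of weight $w$ in these quantities is $\sum_{n\le w}\dim U(\bar\mm)_n$. Lemma~\ref{lem:span} now gives the bound for $\dim\Zcal_w$.
\end{proof}

\end{document}
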